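\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amscd,amsthm,amssymb,mathrsfs,enumitem,mathptmx}
\usepackage[letterpaper,margin=1.05in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Osc}{\mathscr{O}}
\newcommand{\Esc}{\mathscr{E}}
\newcommand{\Fsc}{\mathscr{F}}
\newcommand{\Vsc}{\mathscr{V}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Hr}{\mathrm{H}}
\newcommand{\Kr}{\mathrm{K}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\CHW}{\widetilde{\mathrm{CH}}{}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\KMW}{\mathbf{K}^{\mathrm{MW}}}
\newcommand{\Ibf}{\mathbf{I}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
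\newcommand{\dv}{\operatorname{div}}
\newcommand{\et}{\text{\'et}}
\renewcommand{\setminus}{\smallsetminus}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{question*}{Main question}
\newtheorem{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{construction}[thm]{Construction}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}

\begin{document}

\title{{\bf Corank one vector bundles over real varieties of every dimension}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Esc$ be a vector bundle of rank $d-1$ on a smooth affine real variety of dimension $d$. We show that, for every $d\geq 3$, the top Chern class of $\Esc$ and the topological bundle $\Esc(\R)$ can both be trivial while the Euler class of $\Esc$ is not. We also show that the Euler class and $\Esc(\R)$ can both be trivial while $\Esc$ has no free summand. For $d=3$, these statements are due to Asok, Fasel and Lerbet.

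The first phenomenon occurs on open subsets of $\PP^d$, and also with any closed connected manifold as real locus. The second is more constrained. For $d\geq 5$ we compute the group containing the secondary obstruction, and we find that, for bundles with trivial determinant, the second phenomenon occurs on an open subset of $\PP^d$ only when $d=3$.
\end{abstract}

\section*{Introduction}
Let us say that a vector bundle, algebraic or topological, \emph{splits} if it has a trivial direct summand of rank $1$. On a manifold of dimension $d$, a real vector bundle of rank $d$ splits exactly when its Euler class is zero. In rank $d-1$ there is one further obstruction, studied by Liao \cite{Liao}, which lies in the cokernel of the operation $\Sq^2+w_2$.

On a smooth affine complex variety of dimension $d$, a bundle of rank $d$ or $d-1$ splits as soon as its top Chern class vanishes in the Chow group \cite{Murthy,AF15,ABH}. Over $\R$, the real points must be taken into account. A bundle $\Esc$ of rank $d$ splits if and only if $c_d(\Esc)=0$ and $\Esc(\R)$ splits; see \cite{BDM} and \cite[\S 2]{AFL}. Asok, Fasel and Lerbet \cite{AFL} asked about the next rank.

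\begin{question*}
Let $\Esc$ have rank $d-1$ on a smooth affine real variety of dimension $d$, and suppose that $\Esc(\R)$ splits. Must $\Esc$ split if $c_{d-1}(\Esc)=0$? Must it split if its Euler class $e(\Esc)$ vanishes in the Chow--Witt group?
\end{question*}

Theorems 1 and 2 of \cite{AFL} give negative answers for $d=3$, on open subsets of $\PP^3_\R$. The authors point out that rank $2$ is exceptional both in topology and in algebra, and they leave the case $d\geq 4$ open. The later papers \cite{Lerbet,BFL} treat classification in dimension at most $3$, and cancellation over varieties with small real locus. We know of no earlier counterexample with $d\geq 4$. Our first result extends \cite[Theorem 1]{AFL}, with all of its conclusions, to every dimension.

\begin{thmintro}[See Theorem~\ref{thm:projective}]\label{intro:1}
For every $d\geq 3$, some affine open $U\subset\PP^d_\R$ containing $\PP^d(\R)$ carries a vector bundle $\Esc$ of rank $d-1$ such that:
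\begin{itemize}[noitemsep,topsep=1pt]
\item $\det\Esc$ and $\Esc(\R)$ are trivial;
\item $c_{d-1}(\Esc)=0$;
\item $e(\Esc)\neq 0$, so that $\Esc$ does not split.
\end{itemize}
\end{thmintro}

No topological hypothesis on a compact connected real locus can restore the criterion. Excluding compact components does not restore it either.

\begin{thmintro}[See Theorems~\ref{thm:anyM} and \ref{thm:open}]\label{intro:2}
Let $d\geq 3$. Every split bundle of rank $d-1$ on a closed connected $d$-manifold is of the form $\Esc(\R)\to U(\R)$, with $U$ smooth and affine, $c_{d-1}(\Esc)=0$ and $e(\Esc)\neq 0$. There are also examples with the three properties of Theorem~\ref{intro:1} on smooth affine $d$-folds whose real locus has no compact component.
\end{thmintro}

The second half of the question also has a negative answer in every dimension.

\begin{thmintro}[See Theorems~\ref{thm:secondary} and \ref{thm:three}]\label{intro:3}
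For every $d\geq 3$, some smooth affine real $d$-fold $U$ carries a vector bundle $\Esc$ of rank $d-1$ such that:
\begin{itemize}[noitemsep,topsep=1pt]
\item $\det\Esc$ and $\Esc(\R)$ are trivial;
\item $e(\Esc)=0$;
\item $\Esc$ does not split.
\end{itemize}
\end{thmintro}

We include a new proof for $d=3$, because the Grothendieck--Witt class used in \cite[\S 4.2]{AFL} turns out to be zero (Remark~\ref{rem:AFL}). For $d\geq 4$, our real locus is the nontrivial $S^{d-2}$-bundle over $S^2$. The last result shows that projective space could not have been used. For a bundle $\Esc$ of rank $d-1$ on $X$, put $\Lc=\det\Esc$ and $L=\Lc(\R)$, and consider
\[
\Hr^{d-2}(X,\KMW_{d-1}(\Lc))\xrightarrow{\ \gamma\ }\Hr^{d-2}(X(\R),\Z(L))\xrightarrow{\ \Theta\ }\Hr^d(X(\R),\Z/2),
\]
where $\gamma$ is the real cycle class map and $\Theta(a)=\Sq^2a+w_2(\Esc(\R))\,a$.

\begin{thmintro}[See Theorem~\ref{thm:positive} and Corollary~\ref{cor:positive}]
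Let $X$ be a smooth affine real $d$-fold, and let $\Esc$ be a bundle of rank $d-1$ with $e(\Esc)=0$. If $d\geq 5$, the only obstruction to splitting $\Esc$ lies in $\operatorname{Coker}(\Theta\gamma)$ and lifts the topological obstruction in $\operatorname{Coker}(\Theta)$. If $X$ is open in $\PP^d_\R$, and either $d\geq 5$, or $d=4$ and $\det\Esc$ is trivial, then $\Esc$ splits if and only if $\Esc(\R)$ does.
\end{thmintro}

We do not determine all the manifolds that can occur as $U(\R)$ in Theorem~\ref{intro:3}.

The examples of \cite{AFL} depend on knowing all the curves on a surface at infinity, and the Noether--Lefschetz theorem gives no such information in higher dimension. We use instead a singular boundary, cut out by one of Lang's normic forms \cite{Lang}, all of whose residue fields contain $\sqrt{-1}$. Invariants of projective varieties that vanish on norms from $\C$ then descend to affine varieties. We need two of them. The first is the parity of the coherent Euler characteristic, which appears in \cite[\S 4.2]{AFL} and in the work of Benoist and Wittenberg on curves of even genus \cite{BW}. The second is the sign of a rational function on a very general quartic surface. This use of the Noether--Lefschetz theorem over $\R$ is in the spirit of Colliot-Th\'el\`ene \cite{CT}, and the Hodge-theoretic argument for $d=3$ is of a type found in \cite{BBK}.

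\section{Preliminaries}
Throughout, $d\geq 3$ and $n=d-1$. Varieties are reduced quasi-projective $\R$-schemes. We use two standard facts freely. First, if $X$ is affine and $X(\R)$ is compact, then by the Stone--Weierstrass theorem every continuous section of $\Esc(\R)$ can be approximated by algebraic sections of $\Esc$. These may be taken general, since a nonempty Zariski open subset of a real vector space is dense. Second, if a smooth variety has compact real locus, then a smooth compactification has no additional real points.

\subsection{Imaginary points}

\begin{defn}
A point $x$ of a variety, closed or not, is \emph{imaginary} if $-1$ is a square in $\kappa(x)$. A subset is imaginary if all its points are. To \emph{shrink} a variety is to delete an imaginary closed subset. A variety is \emph{almost projective} if it is obtained by shrinking a projective variety.
\end{defn}

A finite set of non-real closed points is imaginary, but the conic without real points is not. Shrinking does not change the real locus. A point lying over an imaginary point is imaginary, so a variety that is projective over an almost projective variety is almost projective.

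\begin{lem}\label{lem:affine}
Every almost projective variety $X$ can be shrunk to an affine variety.
\end{lem}

\begin{proof}
Define forms $\Phi_k$ in $2^k$ variables by $\Phi_0(t)=t$ and $\Phi_{k+1}(t,t')=\Phi_k(t)^2+\Phi_k(t')^2$. By induction, $\Phi_k$ has only the trivial zero over a field in which $-1$ is not a square. Let $\overline X\supset X$ be projective with imaginary boundary, and let $f=(f_1,\dots,f_{2^k})$ be forms of one positive degree whose common zero set in $\overline X$ is this boundary. Then $U=\{\Phi_k(f)\neq 0\}\subset\overline X$ is affine and contained in $X$. At a point of $X\setminus U$, the vector $f$ is a nontrivial zero of $\Phi_k$, so the point is imaginary.
\end{proof}

\begin{lem}\label{lem:chi}
If $X$ is almost projective, the Euler characteristic over $\R$ on a compactification with imaginary boundary induces a homomorphism $\chi\colon \mathrm{G}_0(X)\to\Z/2$. It is compatible with shrinking and with projective push-forward, and $\chi(\Osc_x)=1$ for $x\in X(\R)$.
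\end{lem}

\begin{proof}
The group $\mathrm{G}_0$ of the boundary is generated by the direct images of the structure sheaves of the normalizations of its integral closed subschemes. These normalizations are $\C$-schemes, so their Euler characteristics over $\R$ are even. The localization sequence now gives $\chi$. For a projective morphism $X'\to X$, the closure of the graph is a compactification of $X'$ with imaginary boundary, and it maps to any given compactifications of $X'$ and $X$. This proves independence of the compactification and compatibility with push-forward. The rest is clear.
\end{proof}

\subsection{Chow--Witt groups and $\Kr$-theory}
Let $X$ be smooth and affine of dimension $d$. The Euler class $e(\Esc)\in\CHW^n(X,\det\Esc^\vee)$ of a bundle of rank $n$ is the pullback of its Thom class along the zero section; see \cite{AF16} for the comparison with Morel's obstruction class. We also put $\lambda(\Esc)=\sum_j(-1)^j[\Lambda^j\Esc^\vee]\in\Kr_0(X)$.

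\begin{lem}\label{lem:psi}
For each line bundle $\Lc$ there is a homomorphism $\psi\colon\CHW^n(X,\Lc)\to\Kr_0(X)$ such that $\psi(e(\Esc))=\lambda(\Esc)$ whenever $\det\Esc^\vee\simeq\Lc$. If $\Lc$ is trivial, $\psi$ sends the class of a smooth closed curve $Z$ with trivialized normal bundle to $[\Osc_Z]$.
\end{lem}

\begin{proof}
The group $\CHW^n(X,\Lc)$ is the term $\mathrm{E}_2^{n,0}$ of the Gersten--Grothendieck--Witt spectral sequence \cite[Theorem 33]{FS}. No differential leaves it, because $\dim X=n+1$. It therefore maps onto the graded piece $\mathrm{F}^n/\mathrm{F}^{n+1}$ of $\GW^n(X,\Lc)$ for the filtration by codimension of support. Under this map, the cycle of a self-dual complex supported in codimension $n$ goes to the class of that complex.

The subgroup $\mathrm{F}^{n+1}$ is generated by the images of the groups $\GW^{-1}(\kappa(x))=\Z/2$, for $x$ closed. The forgetful map from such a group to $\Kr_0(\kappa(x))=\Z$ is zero. Hence the forgetful map $\GW^n(X,\Lc)\to\Kr_0(X)$ kills $\mathrm{F}^{n+1}$ and induces $\psi$. The two formulas follow by considering the Koszul complex of a general section of $\Esc$ and a resolution of $\Osc_Z$.
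\end{proof}

The kernel of $\CHW^n(X)\to\CH^n(X)$ is a quotient of $\Hr^n(X,\Ibf^d)$. If $X(\R)$ is nonempty, compact and connected, then by \cite[Proposition 3.1.1]{AFL}, which builds on \cite{CTS},
\begin{equation}\label{eq:Id}
\Hr^n(X,\Ibf^d)\simeq\Hr^n(X(\R),\Z)\oplus\Z/2.
\end{equation}

\section{The Euler class}

\subsection{Projective spaces}

\begin{thm}\label{thm:projective}
For every $d\geq 3$ there are an affine open $U\subset\PP^d_\R$ with $U(\R)=\PP^d(\R)$ and a bundle $\Esc$ of rank $d-1$ on $U$ such that $\det\Esc$ and $\Esc(\R)$ are trivial, $c_{d-1}(\Esc)=0$ and $e(\Esc)\neq 0$.
\end{thm}

\begin{proof}
The complex line $x_1=ix_0$, $x_3=ix_2$, $x_4=\dots=x_d=0$ is disjoint from its conjugate. Its image in $\PP^d_\R$ is thus an imaginary curve of class $2h^n$, where $h$ is the hyperplane class. Shrink the complement of this curve to an affine variety $U_0$. Then $2h^n=0$ in $\CH^n(U_0)$. The class
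\[
\zeta=[\Osc(1)]-[\Osc(-1)]-[\Osc(2)]+[\Osc]
\]
has rank $0$, trivial determinant and trivial image in $\mathrm{KO}(\PP^d(\R))$. For large $N$ there is therefore a bundle $\Vsc$ on $U_0$ with $[\Vsc]=N+\zeta$ and $\Vsc(\R)$ trivial.

Approximate the first $N-n$ members of a continuous frame of $\Vsc(\R)$ by general algebraic sections. The resulting map $\Osc^{N-n}\to\Vsc$ drops rank in codimension $n+1=d$, hence at finitely many closed points, and none of them is real. Delete these points and shrink to an affine variety $U$. Let $\Esc$ be the dual of the cokernel on $U$. The last $n$ members of the frame trivialize the cokernel over $U(\R)$, and $[\Esc^\vee]=n+\zeta$. Thus $\Esc(\R)$ and $\det\Esc$ are trivial. The power series $c(\zeta)=(1+h)(1-h)^{-1}(1+2h)^{-1}$ is congruent to $1$ modulo $2$, so $c_n(\Esc)=0$.

It remains to compute $\lambda(\Esc)=(-1)^n\gamma^n(\zeta)$, where $\gamma^n$ is Grothendieck's operation. Put $y=[\Osc(1)]-1$, so that $y^{d+1}=0$ and $y^d$ is the class of a real point. Modulo $2$,
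\[
\sum_k\gamma^k(\zeta)t^k=\frac{1+ty}{\bigl(1+\frac{ty}{1+y}\bigr)(1+ty^2)}
=\Bigl(1+\sum_{k\geq 1}\frac{t^ky^{k+1}}{(1+y)^k}\Bigr)\sum_{j\geq 0}t^jy^{2j}.
\]
The coefficient of $t^n$ is $y^{2n}+\sum_{k=1}^ny^{2n-k+1}(1+y)^{-k}$. Since $n\geq 2$, only the term $k=n$ survives, and it equals $y^d$. Hence $\chi(\lambda(\Esc))=1$, and $e(\Esc)\neq 0$ by Lemma~\ref{lem:psi}.
\end{proof}

\subsection{Bundles attached to curves}
Our other examples come from a construction that turns a curve without real points into a top Chern class and leaves the real locus untouched. We begin with its local model.

\begin{lem}\label{lem:model}
There is a composite $b\colon B\to\A^n$ of blow-ups with smooth centres over the origin, with the following properties. The fibre $P=b^{-1}(0)_{\mathrm{red}}$ has $\CH_0(P)=\Z[p]$ for a real point $p$. Moreover, there are divisors $D_1,\dots,D_n$ supported on $P$ with $\sum_jD_j=0$ and $D_1\cdots D_n=\pm[p]$.
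\end{lem}

\begin{proof}
If $n$ is even, blow up the origin and take $D_j=(-1)^jP$.

If $n$ is odd, blow up the origin and then a real line $\ell$ in the exceptional $\PP^{n-1}$. Let $A$ be the total transform of the first exceptional divisor, and let $C$ be the second. Both components of $P$ have $\CH_0=\Z$, and they share a real point. The restriction of $\Osc(A)$ to $C$ is the pullback of $\Osc_\ell(-1)$, and $\Osc(C)$ restricts to $\Osc(-1)$ on the fibres $\PP^{n-2}$ of $C\to\ell$. Hence $A^2C^{n-2}=0$ and $AC^{n-1}=\pm[p]$. Take $D_1=A$, $D_2=-A-C$, and $D_j=(-1)^{j+1}C$ for $3\leq j\leq n$.
\end{proof}

\begin{construction}\label{con:bundle}
Let $X$ be smooth and almost projective of dimension $d$, and let $\Fsc$ be a bundle of rank $n-1$ on $X$. Let $Z\subset X$ be a one-dimensional closed subscheme without real points, smooth outside a finite set. After deleting finitely many points of $Z$ from $X$, there are an open neighbourhood $\Omega$ of $Z$, a trivialization of $\Fsc|_\Omega$, and a smooth morphism $\Omega\to\A^n$ whose fibre over $0$ is $Z$.

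Glue $X\setminus Z$ and $\Omega\times_{\A^n}B$ along $\Omega\setminus Z$. This gives a composite of blow-ups $\pi\colon X'\to X$ with exceptional locus $Z\times P$. We write $D_j$ also for the divisors induced on $X'$. The bundle $\Fsc\oplus\Osc$ on the first open set and the bundle $\bigoplus_j\Osc(D_j)$ on the second are both trivialized on $\Omega\setminus Z$, so they glue to a bundle $\Esc$ on $X'$. If $\Fsc$ is trivial, we use a global trivialization; then $\Esc=\bigoplus_j\Osc(D_j)$ has trivial determinant. Finally, let $U$ be any affine variety obtained by shrinking $X'$, and restrict $\Esc$ to $U$.
\end{construction}

\begin{prop}\label{prop:bundle}
We have $U(\R)=X(\R)$ and $\Esc(\R)\simeq\Fsc(\R)\oplus\R$. Moreover,
\[
c_n(\Esc)=\pm\pi^*[Z]\qquad\text{and}\qquad\chi(\lambda(\Esc))=\chi(\Osc_Z).
\]
\end{prop}

\begin{proof}
The first two assertions hold because $Z(\R)$ is empty. We prove the formulas on $X'$, where $\Esc$ has the form $\Fsc'\oplus\Osc(D_n)$. The classes $c_n(\Esc)=c_{n-1}(\Fsc')\cap[D_n]$ and $\lambda(\Esc)=\lambda(\Fsc')(1-[\Osc(-D_n)])$ are push-forwards of classes on $Z\times P$ pulled back from $P$. In the first case the class on $P$ is $D_1\cdots D_n=\pm[p]$. In the second it is a class supported in dimension $0$ and of the same degree, hence $\pm[\Osc_p]$. So $c_n(\Esc)=\pm[Z\times p]$ and $\lambda(\Esc)=\pm[\Osc_{Z\times p}]$. Lemma~\ref{lem:chi} gives the second formula.

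Since $b$ is birational, the refined pullback $b^![0]\in\CH_0(P)$ has degree $1$ and so equals $[p]$. Flat pullback along $\Omega\to\A^n$ gives $\pi^![Z]=[Z\times p]$ in $\CH_1(Z\times P)$, whence the first formula.
\end{proof}

\subsection{Prescribing the real locus}

\begin{thm}\label{thm:anyM}
Let $M$ be a closed connected smooth manifold of dimension $d\geq 3$, and let $\xi$ be a split real vector bundle of rank $d-1$ on $M$. There are a smooth affine real variety $U$ and a bundle $\Esc$ on $U$ with $(U(\R),\Esc(\R))\simeq(M,\xi)$, $c_{d-1}(\Esc)=0$ and $e(\Esc)\neq 0$. If $\xi$ is trivial, $\det\Esc$ can be taken trivial.
\end{thm}

We need a suitable curve to feed into Construction~\ref{con:bundle}.

\begin{lem}\label{lem:curve}
Let $X$ be smooth, affine and almost projective of dimension $d\geq 3$, with $X(\R)\neq\emptyset$. There is a smooth closed curve $Z\subset X$, possibly disconnected, with $Z(\R)=\emptyset$, $[Z]=0$ in $\CH^n(X)$ and $\chi(\Osc_Z)=1$.
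\end{lem}

\begin{proof}
By Bertini's theorem, $X$ contains a smooth closed threefold with a real point $x$. We may therefore assume $d=3$. Write $[\Osc_x]=[\Vsc]-r$, with $\Vsc$ a bundle of large rank $r$. This class vanishes away from $x$. Consequently $c_1(\Vsc)=c_2(\Vsc)=0$, and the image of the class in $\mathrm{KO}(X(\R))$ comes from $\widetilde{\mathrm{KO}}(S^3)=0$. Thus $\Vsc(\R)$ is trivial.

Choose $r-1$ general sections of $\Vsc$ that are independent at every real point. They degenerate along a smooth curve $Z$ without real points. As $\det\Vsc$ is trivial, they give an exact sequence $0\to\Osc^{r-1}\to\Vsc\to\mathscr{I}_Z\to 0$. Hence $[Z]=c_2(\Vsc)=0$ and $[\Osc_Z]=-[\Osc_x]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:anyM}]
Write $\xi=\xi'\oplus\R$. By Benedetti and Tognoli \cite{BT}, $M$ is diffeomorphic to a nonsingular real algebraic set on which every vector bundle is classified by a regular map to a Grassmannian. Resolving singularities and indeterminacy, we obtain a smooth projective variety with real locus $M$, and a bundle $\Fsc$ on it with $\Fsc(\R)\simeq\xi'$. If $\xi$ is trivial, take $\xi'$ and $\Fsc$ trivial. Shrink to an affine variety $X$, and apply Construction~\ref{con:bundle} to the curve of Lemma~\ref{lem:curve}. Proposition~\ref{prop:bundle} gives $c_n(\Esc)=0$ and $\chi(\lambda(\Esc))=1$. By Lemma~\ref{lem:psi}, $e(\Esc)\neq 0$.
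\end{proof}

\section{Secondary obstructions}

\subsection{Sphere bundles over a quartic surface}\label{ss:quartic}
Take two smooth quadrics in $\PP^3_\R$ with nonempty disjoint real loci. By the Noether--Lefschetz theorem and Baire's theorem, as in \cite[\S 3.2]{AFL}, there are smooth real quartics $Y$ arbitrarily close to their union with $\Pic(Y_\C)=\Z\cdot\Osc(1)$. Fix one so close that $Y(\R)=C_0\sqcup C_1$ is isotopic to the union of the two real loci.

Let $\Nc\subset\operatorname{Div}(Y)$ be the image of the push-forward from $\operatorname{Div}(Y_\C)$. It contains the push-forward of every projective curve over $Y$ whose generic point is imaginary, since the normalization of such a curve maps to $Y_\C$.

\begin{lem}\label{lem:sign}
If $G\in\R(Y)^\times$ and $\dv(G)\in\Nc$, then $G$ does not take both signs on $Y(\R)$.
\end{lem}

\begin{proof}
On $Y_\C$ we have $\dv(G)=D+\overline D$ for some divisor $D$. Conjugation acts trivially on $\Pic(Y_\C)=\Z$, so $D=\dv(G')$ for some $G'\in\C(Y)^\times$. Hence $G=cG'\overline{G'}$ with $c\in\R^\times$.
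\end{proof}

Let $Y^0\subset Y$ be an affine open set containing $Y(\R)$, and let $g\in\Osc(Y^0)$ be positive on $C_0$ and negative on $C_1$. Let $\Vsc$ be a bundle of rank $d-2$ on $Y^0$, written as a direct summand of $\Osc^N$. In the total space of $\Vsc\oplus\Osc$, consider the hypersurface
\[
\{(y,v,t)\ :\ v_1^2+\dots+v_N^2+t^2=g(y)\}.
\]
Its real locus $M$ is the sphere bundle of $\Vsc(\R)\oplus\R$ over $C_0$, and it is smooth along $M$. Let $W$ be a smooth projective compactification of the component of the smooth locus containing $M$, chosen so that the projection extends to $q\colon W\to Y$. Then $\dim W=d$ and $W(\R)=M$. Shrink $W$ to an affine variety $X$.

Let $S\subset X$ be the closure of the surface $v=0$. Its real locus consists of the two sections $t=\pm\sqrt g$ of $M\to C_0$. Choose $f\in\Osc(S)$ having the sign of $t$ on $S(\R)$. After adding a small general constant, $f$ is a nonzerodivisor and its zero scheme $Z$ is smooth outside a finite set. Clearly $Z(\R)=\emptyset$, $[Z]=0$ in $\CH^n(X)$, and $[\Osc_Z]=0$ in $\Kr_0(X)$. Apply Construction~\ref{con:bundle} to $Z$, with $\Fsc$ trivial. We obtain an affine variety $U$, a morphism to $Y$ still denoted by $q$, and a bundle $\Esc=\bigoplus_j\Osc(D_j)$, with
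\begin{equation}\label{eq:properties}
U(\R)=M,\qquad \det\Esc\text{ and }\Esc(\R)\text{ trivial},\qquad c_n(\Esc)=0,\qquad\chi(\lambda(\Esc))=0.
\end{equation}

Let $\Delta\subset Y$ be either empty or the image of a hyperplane section of $Y_\C$ that is not defined over $\R$. Hyperplane sections of $Y_\C$ are integral. So in the second case $\Delta$ is irreducible, $[\Delta]\in\Nc$ and $\Delta(\R)$ is finite. The variety $U_\Delta=U\setminus q^{-1}(\Delta)$ is affine.

\begin{prop}\label{prop:odd}
If $\Esc$ splits on $U_\Delta$, then $U_\Delta(\R)$ contains a properly embedded surface $\Sigma_-$ with trivial normal bundle such that the proper map $q\colon\Sigma_-\to C_0\setminus\Delta(\R)$ has odd degree.
\end{prop}

\begin{proof}
Fix a compactification of $X'$ over $W$ with imaginary boundary. For a $1$-cycle $z$ on $X$, $X'$ or $U_\Delta$, write $q_*z$ for the push-forward of its closure to $Y$. A curve of the compactification that misses $U_\Delta$ is imaginary or lies over $\Delta$, so its push-forward belongs to $\Nc$.

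Let $(f_1,\dots,f_n)$ be a nowhere vanishing section of $\bigoplus_j\Osc(D_j)$ on $U_\Delta$. For $j\geq 2$, replace $f_j$ by $f_j+a_jf_1$, where $a_j$ is a general section of $\Osc(D_j-D_1)$. The common zeros of $f_2,\dots,f_n$ lie in $\{f_1\neq 0\}$, where Bertini's theorem applies. These sections therefore vanish transversally along a smooth surface $\Sigma$, no component of which lies in $Z\times P$.

The section $f_1$ trivializes $\Osc(D_1)$ on $\Sigma$. As a rational function on $\Sigma$, it has divisor $z=-D_1\cdot[\Sigma]$. Since $[\Sigma]=D_2\cdots D_n$ in $\CH_2(U_\Delta)$, the class of $z$ in $\CH_1((Z\times P)\cap U_\Delta)$ is $\pm[Z\times p]$. On $Z\times P$, the closure of $z$ is thus rationally equivalent to $\pm[Z\times p]$ plus a cycle that misses $U_\Delta$. Pushing forward to the curve $Z$ turns this into an equality of cycles. Pushing on to $Y$ gives
\[
q_*z\equiv\pm q_*[Z]\pmod{\Nc}.
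\]
Let $G_\Sigma\in\R(Y)^\times$ be the product of the norms of $f_1$ from those components of $\Sigma$ that dominate $Y$, and let $G_S$ be the norm of $f$ from $S$. By \cite[Proposition 1.4]{Fulton}, their divisors are congruent modulo $\Nc$ to $q_*z$ and $q_*[Z]$ respectively. As $2\operatorname{Div}(Y)\subset\Nc$, Lemma~\ref{lem:sign} shows that $G_\Sigma G_S$ has constant sign.

At a general $y\in Y(\R)$, the sign of $G_\Sigma$ is $(-1)^m$, where $m$ counts the real points of $\Sigma$ over $y$ with $f_1<0$. The same holds for $G_S$, $S$ and $f$. There are no real points over $C_1$, so both functions are positive there. Over a point of $C_0$, the function $f$ is negative at exactly one point of $S(\R)$, so $G_S$ is negative on $C_0$. Hence $G_\Sigma$ is negative on $C_0$ as well. This says that $\Sigma_-=\Sigma(\R)\cap\{f_1<0\}$ has odd degree. It is a union of components of $\Sigma(\R)$, and the functions $f_2,\dots,f_n$ trivialize its normal bundle.
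\end{proof}

\subsection{Dimension at least four}

\begin{thm}\label{thm:secondary}
Let $d\geq 4$. There are a smooth affine real $d$-fold $U$, whose real locus is the nontrivial linear $S^{d-2}$-bundle over $S^2$, and a direct sum $\Esc$ of $d-1$ line bundles on $U$, such that $\det\Esc$ and $\Esc(\R)$ are trivial, $e(\Esc)=0$, and $\Esc$ does not split.
\end{thm}

\begin{proof}
In \S\ref{ss:quartic}, start from two concentric spheres, so that $C_0\simeq S^2$. Fix $y\in C_0$. As $d-2\geq 2$, Serre's splitting theorem provides a bundle $\Vsc$ on $Y^0$ with $[\Vsc]=d-2+[\Osc_y]$. Then $c_2(\Vsc)=-[y]$, so $w_2(\Vsc(\R))$ is nonzero on $C_0$ by \cite[Th\'eor\`eme 4]{Kahn}. The manifold $M$ is simply connected. The isomorphism $TM\oplus\R\simeq q^*(TC_0\oplus\Vsc(\R)\oplus\R)$ shows that $w_2(M)=q^*[y]$. Let $U$ and $\Esc$ be as in \eqref{eq:properties}.

We first show that $e(\Esc)=0$. Let $Z_1\subset U$ be a curve as in Lemma~\ref{lem:curve}. Construction~\ref{con:bundle} allows us to shrink $U$ further, so we may assume that $Z_1$ has trivial normal bundle. It then defines an element $\alpha$ of the kernel of $\CHW^n(U)\to\CH^n(U)$ with $\chi\psi(\alpha)=1$. Since $\Hr^n(M,\Z)=\Hr_1(M,\Z)=0$, this kernel is $\{0,\alpha\}$ by \eqref{eq:Id}. By \eqref{eq:properties}, it contains $e(\Esc)$, and $\chi\psi(e(\Esc))=0$. Hence $e(\Esc)=0$.

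Suppose that $\Esc$ splits. Proposition~\ref{prop:odd}, with $\Delta$ empty, gives a closed surface $\Sigma_-\subset M$ of odd degree over $C_0$, so that $\langle w_2(M),[\Sigma_-]\rangle\neq 0$. But $\Sigma_-$ has trivial normal bundle in the orientable manifold $M$. It is therefore orientable, and $TM|_{\Sigma_-}$ is stably trivial. This is a contradiction.
\end{proof}

\subsection{Threefolds}
For $d=3$ we recover the statement of \cite[Theorem 2]{AFL}, with a different bundle.

\begin{thm}\label{thm:three}
Let $U\subset\PP^3_\R$ be the complement of a smooth sextic $Y$ with $Y(\R)=\emptyset$ and $\Pic(Y_\C)=\Z\cdot\Osc(1)$. Then $U$ carries an indecomposable stably trivial bundle $\Esc$ of rank $2$ with $e(\Esc)=0$ and $\Esc(\R)$ trivial.
\end{thm}

\begin{proof}
Such sextics exist, again by the theorems of Noether--Lefschetz and Baire. Approximate a map $\PP^3(\R)\to S^3\subset\R^4$ of degree $1$ by a vector $v\in\Osc(U)^4$. As $\dim U=3$, a small general translation makes $v$ unimodular. Give $\Osc^4$ its standard symplectic form, choose $w$ with $\langle v,w\rangle=1$, and let $\Esc$ be the orthogonal complement of $v$ and $w$. This symplectic bundle is stably hyperbolic. Its Euler class is its first Borel class, which is additive, so $e(\Esc)=0$. Moreover $\Esc\simeq v^\perp/\Osc v$ is pulled back from $\A^4\setminus 0$. Real vector bundles on $S^3$ are trivial, so $\Esc(\R)$ is trivial.

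Suppose that $\Esc$ is decomposable. The groups $\Pic(U)$ and $\CH^2(U)$ are cyclic of order $6$, generated by $h$ and $h^2$. Hence $\Esc\simeq\Osc(k)\oplus\Osc(-k)$, and $c_2(\Esc)=0$ gives $6\mid k^2$. So $\Esc$ is trivial, and $v$ is the first column of a morphism $u\colon U\to\Sp_4$.

The Hodge structure $\Hr^3(\Sp_4(\C),\Q)$ is $\Q(-2)$ \cite[\S 9.1]{Deligne}. On the other hand, $\Hr^3(U(\C),\Q)\simeq\Hr^2_{\mathrm{prim}}(Y(\C),\Q)(-1)$ has no nonzero Hodge class, by the Lefschetz $(1,1)$-theorem. Thus $u(\C)^*$ is zero on $\Hr^3(-,\Q)$. Now $\Sp_4(\R)$ retracts onto $\mathrm{U}(2)$, and the Cartan $3$-form of $\Sp_4(\C)$ has nonzero integral over $\mathrm{SU}(2)$. So $\Hr^3(\Sp_4(\C),\Q)$ maps onto $\Hr^3(\Sp_4(\R),\Q)=\Q$, and $u(\R)^*$ is zero on $\Hr^3(-,\Q)$ too. This is impossible, since the first column of $u(\R)$ has degree $1$.
\end{proof}

\subsection{Open real loci}
When the real locus has no compact component, $e(\Esc)$ is the only obstruction to splitting \cite[Theorem 4]{AFL}. Proposition~\ref{prop:odd} also shows that, in this result, $e(\Esc)$ cannot be replaced by $c_{d-1}(\Esc)$ and topological data.

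\begin{thm}\label{thm:open}
For every $d\geq 3$ there are a smooth affine real $d$-fold whose real locus has no compact component and a bundle $\Esc$ of rank $d-1$ on it, such that $\det\Esc$ and $\Esc(\R)$ are trivial, $c_{d-1}(\Esc)=0$ and $e(\Esc)\neq 0$.
\end{thm}

\begin{proof}
In \S\ref{ss:quartic}, start from the quadrics $x_0^2+x_1^2=k(x_2^2+x_3^2)$, $k=1,2$. Then $C_0$ is a torus on which $w=w_1(\Osc(1)(\R))$ is nonzero. Take $\Vsc=\Osc(1)\oplus\Osc^{d-3}$, so that $w_1(M)=q^*w$. Take $\Delta$ through a point of $C_0$. As $M$ is connected, its proper open subset $U_\Delta(\R)$ has no compact component.

Suppose that $\Esc$ splits on $U_\Delta$, and let $\Sigma_-$ be as in Proposition~\ref{prop:odd}. Choose an embedded circle $c\subset C_0\setminus\Delta(\R)$, transverse to $q|_{\Sigma_-}$, with $\langle w,[c]\rangle\neq 0$. Its preimage $c'$ in $\Sigma_-$ is a closed $1$-manifold of odd degree over $c$, so $\langle w_1(M),[c']\rangle\neq 0$. But $c'$ has trivial normal bundle in $M$, a contradiction. Hence $\Esc$ does not split on $U_\Delta$, and its Euler class there is nonzero by \cite[Theorem 4]{AFL}. The other properties follow from \eqref{eq:properties}.
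\end{proof}

\section{Positive results}
In this section $X$ is smooth and affine of dimension $d\geq 3$, $M=X(\R)$, and $\Esc$ has rank $n$. The notation $\Lc$, $L$, $\gamma$ and $\Theta$ is that of the introduction.

\subsection{Stable cohomotopy}
For a virtual bundle $V$ on a smooth variety $S$, let $\pi^V(S)$ be the group of maps from the Thom spectrum $\mathrm{Th}_S(-V)$ to the sphere $\mathbf 1$ in $\mathrm{SH}(\R)$. A proper morphism $f\colon S'\to S$ of smooth varieties induces a functorial push-forward $\pi^{f^*V+T_{S'}-f^*T_S}(S')\to\pi^V(S)$. The zero section of $\Esc$ defines a class $e^s(\Esc)\in\pi^{\Esc}(X)$ lifting $e(\Esc)$. We refer to \cite{DJK} for this formalism.

Suppose that $V$ has rank $m$ and that $\dim S=m+1$. The group $\pi^V(S)$ is $\pi_0$ of the global sections of a sheaf of spectra on $S$. By Morel's theorems \cite{Morel}, its lowest homotopy sheaf is $\KMW_m(\det V)$, in degree $m$, and its homotopy sheaves have Gersten resolutions, so the Zariski and Nisnevich topologies may be used interchangeably. Let $\Pi$ be the homotopy sheaf in degree $m+1$. The descent spectral sequence gives an exact sequence
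\begin{equation}\label{eq:descent}
\Hr^{m-1}(S,\KMW_m(\det V))\xrightarrow{\ \partial\ }\Hr^{m+1}(S,\Pi)\to\pi^V(S)\to\CHW^m(S,\det V)\to 0.
\end{equation}
The group $\Hr^{m+1}(S,\Pi)$ is generated by the push-forwards $x_*\Gamma(\kappa(x))$ from closed points, where $\Gamma(k)=[\PP^1,\mathbf 1]_{\mathrm{SH}(k)}$.

By the main theorem of \cite{RSO}, for $k=\R$ or $\C$ the unit map to Hermitian $\Kr$-theory gives an exact sequence
\[
0\to\Kr_1^{\mathrm M}(k)/24\xrightarrow{\ \cdot\nu\ }\Gamma(k)\to\GW^{-1}(k)\to 0.
\]
Here $\GW^{-1}(k)=\Z/2$ is generated by the hyperbolic class $H(1)$, and $\nu$ is the Hopf construction on $\mathrm{SL}_2$. Put $\rho=[-1]$. As $\mathrm{SL}_2(\R)\simeq S^1$, the real realization of $\rho\nu$ generates $\pi_1^s=\Z/2$. Therefore
\[
\Gamma(\C)\simeq\GW^{-1}(\C)\qquad\text{and}\qquad\Gamma(\R)\simeq\GW^{-1}(\R)\times\pi_1^s.
\]
Let $\epsilon\in\Gamma(\R)$ be the nonzero element with trivial real realization. We record three consequences. Forms of even rank annihilate $\Gamma(\R)$ and $\Gamma(\C)$. The restriction $\Gamma(\R)\to\Gamma(\C)$ is onto. The transfer $\Gamma(\C)\to\Gamma(\R)$ is zero, because $\Spec\C$ has no real point and the transfer of $H(1)$ is $H(2)=0$.

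\subsection{The secondary obstruction group}
The main point is that $\epsilon$ contributes nothing on an affine variety. We prove this by moving it onto a surface without real points.

\begin{lem}\label{lem:conic}
Let $p\colon Q\to\Spec\R$ be the smooth conic without real points. There is a class $\beta\in\pi^{T_Q-1}(Q)$ with $p_*\beta=\epsilon$ whose image in $\CHW^0(Q,T_Q)$ has rank $0$.
\end{lem}

\begin{proof}
By \eqref{eq:descent}, the hyperbolic plane in $\CHW^0(Q,T_Q)$ lifts to a class $\beta_1$. The real realization of $p_*\beta_1$ is zero, since $Q(\R)$ is empty. In Hermitian $\Kr$-theory, $\beta_1$ agrees with $H(\Osc_Q)$ at the generic point. The difference is supported at complex points, so its push-forward to $\Spec\R$ is zero. Thus $p_*\beta_1$ maps to $H(p_*[\Osc_Q])=H(1)\neq 0$, and $p_*\beta_1=\epsilon$.

The tangent bundle of $Q_\C=\PP^1_\C$ is a square, so \eqref{eq:descent} also provides a class of rank $1$ on $Q_\C$. Its transfer $\beta_2$ to $Q$ has rank $2$, and $p_*\beta_2=0$ because it is a transfer from $\Gamma(\C)$. Take $\beta=\beta_1-\beta_2$.
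\end{proof}

\begin{prop}\label{prop:kernel}
For every $x\in M$ we have $x_*\epsilon=0$ in $\pi^{\Esc}(X)$. Real realization identifies the kernel of $\pi^{\Esc}(X)\to\CHW^n(X,\Lc)$ with $\operatorname{Coker}(\Theta\gamma)$.
\end{prop}

\begin{proof}
Multiplication defines a map $\Gamma(\R)\otimes\CHW^d(X,\Lc)\to\Hr^d(X,\Pi)$. The consequences recorded above show, one closed point at a time, that it is onto and factors through $\Gamma(\R)\otimes\CH^d(X)/2$. Since $X$ is affine, $\CH^d(X)/2\simeq\Hr^d(M,\Z/2)$ by \cite[Theorem 1.3(b)]{CTS}. We obtain a surjection
\begin{equation}\label{eq:mult}
\Gamma(\R)\otimes\Hr^d(M,\Z/2)\to\Hr^d(X,\Pi),
\end{equation}
and we see that non-real closed points contribute nothing to its target.

Fix $x\in M$, and embed $X$ in $\A^N$ with $x$ at the origin. Cut $X$ by $z_1^2+\dots+z_N^2$ and by $d-3$ linear forms that are independent on $T_xX$. The component $S_0$ through $x$ is an affine surface. Its only real point is $x$, an ordinary double point with projectivized tangent cone $Q$. Let $\sigma\colon S\to S_0$ be a resolution that is the blow-up of $x$ near $x$. Then $S$ is proper over $X$, has no real point, and contains a copy of $Q$ that is contracted to $x$.

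We claim that $\CHW^1(S,\Lc')\to\CH^1(S)$ is injective for every line bundle $\Lc'$. The sheaves $\mathrm R^j\sigma_{\C*}\Z/2$ have finite support for $j=1,2$ and vanish for $j>2$. Artin vanishing on $(S_0)_\C$ then gives $\Hr^j_\et(S_\C,\Z/2)=0$ for $j\geq 3$. By the exact sequence of the double cover $S_\C\to S$, multiplication by $(-1)$ is injective on $\Hr^j_\et(S,\Z/2)$ for $j\geq 3$. These groups vanish for $j>4$, because $S(\R)$ is empty. So $\Hr^3_\et(S,\Z/2)=0$. The field $\R(S)$ has $2$-cohomological dimension $2$, so on $S$ we have $\Ibf^3=0$, and $\Ibf^2(\Lc')$ is the sheaf $\mathscr H^2$ associated with $\Hr^2_\et(-,\Z/2)$. The Bloch--Ogus spectral sequence embeds $\Hr^1(S,\mathscr H^2)$ in $\Hr^3_\et(S,\Z/2)$. Hence $\Hr^1(S,\Ibf^2(\Lc'))=0$, which proves the claim.

Push the class $\beta$ of Lemma~\ref{lem:conic} forward to $\beta'\in\pi^{\Esc+T_S-T_X}(S)$. By functoriality, $\beta'$ pushes forward to $x_*\epsilon$ on $X$. As $\beta$ has rank $0$, the image of $\beta'$ in $\CH^1(S)$ is zero. By the claim and \eqref{eq:descent}, $\beta'$ is a sum of classes supported at closed points of $S$, all of which are complex. Each of these classes dies on $X$: either its point maps to a non-real point, or it maps to $x$ and the push-forward factors through the transfer $\Gamma(\C)\to\Gamma(\R)$. Thus $x_*\epsilon=0$.

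Real realization maps our sheaf of spectra to the direct image, along $\iota\colon M\to X_{\mathrm{Zar}}$, of its topological analogue. The higher direct images under $\iota$ of locally constant sheaves vanish (see \cite[\S 1.4]{AFL}). Hence \eqref{eq:descent} maps to the corresponding part of the Atiyah--Hirzebruch spectral sequence:
\begin{equation}\label{eq:ladder}
\begin{CD}
\Hr^{d-2}(X,\KMW_n(\Lc)) @>\partial>> \Hr^d(X,\Pi) @>>> \pi^{\Esc}(X)\\
@V\gamma VV @VVrV @VVV\\
\Hr^{d-2}(M,\Z(L)) @>\Theta>> \Hr^d(M,\Z/2) @>>> \pi^{\Esc(\R)}(M).
\end{CD}
\end{equation}
The left map is $\gamma$, up to an irrelevant sign, since a symbol $[a_1]\cdots[a_n]$ realizes to the characteristic function of the set where all the $a_j$ are negative. The lower differential is $\Sq^2$ on the Thom spectrum of $-\Esc(\R)$. Writing $w_j=w_j(\Esc(\R))$, it sends $a$ to $\Sq^2a+w_1\Sq^1a+(w_1^2+w_2)a$, which is $\Theta(a)$ because $\Sq^1a=w_1a$.

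The composite of \eqref{eq:mult} with $r$ sends $\epsilon\otimes z+\rho\nu\otimes z'$ to $z'$. So $r$ is onto, and its kernel is generated by the classes $x_*\epsilon$. These lie in the image of $\partial$, by the first assertion. Therefore $\operatorname{Coker}(\partial)\simeq\operatorname{Coker}(r\partial)=\operatorname{Coker}(\Theta\gamma)$.
\end{proof}

\begin{rem}\label{rem:AFL}
The image of $x_*\epsilon$ in $\GW^n(X,\Lc)$ is $H([\Osc_x])$. So $H([\Osc_x])=0$ in $\GW^2(X,\Lc)$ for every smooth affine real threefold $X$, every real point $x$ and every $\Lc$. In \cite[\S 4.2]{AFL} (we refer to the preprint of November 2025), this class is asserted to be nonzero on certain open subsets of $\PP^3_\R$. The argument there deduces that two bundles $\mathscr P_0,\mathscr P_1$ have the same Euler characteristic modulo $2$ from the equality of the classes $[\mathscr P_j\oplus\mathscr P_j^\vee(-4)]$. By Serre duality these classes always have even Euler characteristic, so the deduction does not go through. The statement of \cite[Theorem 2]{AFL} remains true by Theorem~\ref{thm:three}, and the results of \cite{AFL} that we quote do not depend on that step.
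\end{rem}

\subsection{Splitting criteria}
If $e(\Esc)=0$, Proposition~\ref{prop:kernel} lets us regard $e^s(\Esc)$ as an element $o(\Esc)\in\operatorname{Coker}(\Theta\gamma)$. By \eqref{eq:ladder}, its image in $\operatorname{Coker}(\Theta)$ is the stable cohomotopy Euler class of $\Esc(\R)$, which vanishes when $\Esc(\R)$ splits.

\begin{thm}\label{thm:positive}
Assume that $d\geq 5$, or that $d=4$, $X$ is open in $\PP^4_\R$, $M=\PP^4(\R)$ and $\det\Esc$ is trivial. Then $\Esc$ splits if and only if $e(\Esc)=0$ and $o(\Esc)=0$.
\end{thm}

\begin{proof}
The two conditions together say that $e^s(\Esc)=0$, which is clearly necessary. For the converse, let $\mathcal S$ be the sheaf of spaces on $X_{\mathrm{Nis}}$ given by the motivic localization of $\Esc\setminus 0$ over $X$. A global section of $\mathcal S$ lifts the classifying map of $\Esc$ to $\mathrm{BGL}_{n-1}$, and so splits $\Esc$ by affine representability \cite[Theorem 1]{AHW}. Let $\mathcal T$ be the sheaf of nullhomotopies of $e^s(\Esc)$; it has a global section by assumption.

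The cofibre sequence $(\Esc\setminus 0)_+\to X_+\to\mathrm{Th}(\Esc)$ gives a map $\mathcal S\to\mathcal T$, which is locally the $\PP^1$-stabilization map of $\A^n\setminus 0$. For $n\geq 3$, the fibre of the latter is $(2n-4)$-connected by the motivic Freudenthal theorem \cite[Theorem 1]{ABH}. Thus $\tau_{\leq n-1}\mathcal S\simeq\tau_{\leq n-1}\mathcal T$. Moreover $\pi_n\mathcal S\to\pi_n\mathcal T=\Pi$ is an isomorphism for $n\geq 4$ and an epimorphism for $n=3$. A section of $\mathcal T$ gives a section of $\tau_{\leq n-1}\mathcal S$. For dimension reasons, the only obstruction to lifting it to $\mathcal S$ lies in $\Hr^d(X,\pi_n\mathcal S)$, and this obstruction maps to zero in $\Hr^d(X,\Pi)$. This finishes the proof for $d\geq 5$.

In the remaining case, $\Hr^4(X,\pi_3\mathcal S)$ maps onto $\Hr^4(X,\Pi)$, which is nonzero because $r$ is onto. So it suffices to show that $\Hr^4(X,\pi_3\mathcal S)$ has at most two elements. As $\det\Esc$ is trivial, $\pi_3\mathcal S$ is the untwisted sheaf $\pi_3^{\A^1}(\A^3\setminus 0)$. By \cite[Theorem 3]{AF15}, there is an exact sequence
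\[
\KMW_5/12\langle 1,-1\rangle\to\pi_3^{\A^1}(\A^3\setminus 0)\to\mathbf{GW}^3_4\to 0,
\]
in which the first sheaf is the fibre product of $\mathbf K^{\mathrm M}_5/24$ and $\Ibf^5$ over $\mathbf K^{\mathrm M}_5/2$. The group $\Hr^4(X,\mathbf{GW}^3_4)$ is the cokernel of $\Sq^2\colon\CH^3(X)/2\to\CH^4(X)/2$ \cite[Theorem 3.7.1]{AF15}. It is zero, since $\Sq^2h^3=h^4$. The group $\Hr^4(X,\KMW_5)$ is a quotient of $\Hr^4(\PP^4_\R,\KMW_5)=\Kr_1^{\mathrm M}(\R)$ \cite[\S 11]{Fasel}. Hence $\Hr^4(X,\pi_3\mathcal S)$ is a quotient of $\Kr_1^{\mathrm M}(\R)/24=\Z/2$.
\end{proof}

\begin{cor}\label{cor:positive}
In each of the following cases, $\Esc$ splits if and only if $e(\Esc)=0$ and $\Esc(\R)$ splits:
\begin{enumerate}[noitemsep,topsep=1pt]
\item $d\geq 5$ and $w_2(\Esc(\R))=w_2(M)+w_1(M)^2$, for instance if $M$ and $\Esc(\R)$ are spin;
\item $d\geq 5$ and $X$ is open in $\PP^d_\R$;
\item $d=4$, $X$ is open in $\PP^4_\R$ and $\det\Esc$ is trivial.
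\end{enumerate}
\end{cor}

\begin{proof}
If $M$ has no compact component, this follows from \cite[Theorem 4]{AFL}. In the last two cases we may therefore assume that $M=\PP^d(\R)$. By Theorem~\ref{thm:positive}, it is enough to show that $\Theta\gamma$ and $\Theta$ have the same image. In the first case, $\Theta=0$ by Wu's formula. In the other two, $\Lc$ extends to $\PP^d_\R$, and $\CHW^{d-2}(\PP^d_\R,\Lc)\to\Hr^{d-2}(M,\Z(L))$ is onto because $\PP^d_\R$ is cellular \cite[Theorem 5.7]{HWXZ}. Multiplying by $\rho$ and restricting to $X$ shows that $\gamma$ is onto.
\end{proof}

\end{document}
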